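\documentclass[amsmath,amssymb,amsfonts]{revtex4}

\begin{document}

\title{Comment on G. B. Bagci and T. Oikonomou [arXiv: 1401.0319]:\\
Fisher zeros decide which finite baths yield Tsallis distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagci and Oikonomou concluded that an ergodic system-bath compound
does not yield Tsallis distributions. We determine the range in which
such an exclusion holds for the shape of the distribution itself,
without assuming a constant heat capacity or a sharp total energy. The
complex zeros of the bath partition function define an explicit
temperature $T_*$. Above $T_*$, no equilibrium state yields a cut-off
Tsallis distribution with $q$ near $1$. For a broad class of baths we
prove that this threshold is sharp, and we find the exact exponential
rate of the best approximation above it. For large baths with concave
entropy and a phase transition, all $q<1$ are excluded above the
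transition temperature.
\end{abstract}

\maketitle

We begin by fixing the distribution at issue in the exchange between
Bagci and Oikonomou \cite{BOmain,BOreply} and Campisi
\cite{CampisiComment}. With $k_B=1$, the escort Tsallis distribution of
index $q<1$ reads
\begin{equation}\label{tsallis}
\rho_q\propto\left[1-(1-q)\frac{H_S}{T}\right]_+^{\frac{q}{1-q}}
\propto (L-H_S)_+^{a-1},\qquad a=\frac{1}{1-q},\qquad L=aT,
\end{equation}
where $H_S\geq0$ is the system Hamiltonian and the subscript $+$ means
that the expression vanishes beyond the cut-off $L$. Other choices of
constraints only relabel $a$ and $L$. The equipartition temperature is
$(L-\langle H_S\rangle)/a\leq T$ \cite{CampisiComment}, so that every
upper bound on $T$ found below applies to it as well.

Ref.~\cite{BOreply} concludes that the finite bath distributions of an
ergodic compound are not Tsallis distributions. Its arguments concern
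entropy maximization and the limits $q\to\pm\infty$, for a bath of
constant heat capacity $C_B$. We do not use these arguments, and we ask
only whether the \textit{shape} \eqref{tsallis} can occur. A negative
answer then holds under either side's reading of the Tsallis formalism.

For a sharp total energy, the answer is known. A power-law density of
states gives this shape \cite{Plastino}, and by Almeida's theorem
\cite{Almeida}, in the form given by Campisi \cite{Campisi2007}, it
occurs if and only if $C_B=a$ at all accessible energies. For other
baths it is an asymptotic approximation \cite{Ramshaw}. However,
ergodicity says nothing about how the total energy is distributed, and
this freedom matters. Every normalizable Tsallis distribution with
$q>1$ is a mixture of Boltzmann factors \cite{Wilk,BeckCohen}, so that
any bath considered below produces it from a mixture of canonical
states. For $q<1$ there is no such mixture \cite{Farias}, but all other
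energy distributions remain available. This is the case we treat.

Let the bath Hamiltonian be $H_B=\sum_{i=1}^{n}p_i^2/2m_i+V(\xi)$, with
the essential infimum of $V$ set to zero. Its phase volume, density of
states and partition function are
\begin{equation}\label{bath}
\Phi(x)\propto\int(x-V)_+^{n/2}d\xi,\qquad \Omega=\Phi',\qquad
Z(s)=\int_0^\infty e^{-sx}\Omega(x)\,dx .
\end{equation}
We assume that $Z$ converges for $\mathrm{Re}\,s>0$, and that the
density of states of the system is positive at all positive energies.
As in Ref.~\cite{BOreply}, the total Hamiltonian is $H_S+H_B$. Note
that this splitting is exact at any coupling strength if $H_S$ is the
kinetic energy of one particle and $H_B$ is everything else
\cite{Davis2019}.

An equilibrium state of an ergodic compound is a mixture of
microcanonical states with some positive weight $f(dE)$. The system
distribution is therefore $\rho=\int\Omega(E-H_S)f(dE)$. It vanishes
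beyond $L$ only if $f$ does. Writing $t=L-H_S$, and denoting by $\nu$
the weight in the variable $y=L-E$, the condition $\rho\propto\rho_q$
becomes
\begin{equation}\label{conv}
(\Omega*\nu)(t)\equiv\int_{[0,t)}\Omega(t-y)\,\nu(dy)
=k_a(t)\equiv\frac{t^{a-1}}{\Gamma(a)}
\qquad\text{for almost all }0<t<L .
\end{equation}
We call $(a,T)$ \textit{realizable} if a positive measure $\nu$ solves
Eq.~\eqref{conv}. To measure a failure, we use the smallest attainable
relative error
\begin{equation}\label{delta}
\Delta(a,T)=\inf\big\{\delta:\ |\Omega*\nu-k_a|\leq\delta k_a
\text{ almost everywhere on }(0,aT)\text{ for some }\nu\geq0\big\}.
\end{equation}
The choice $\nu=0$ gives $\Delta\leq1$, and restricting $\nu$ to a
shorter interval shows that $\Delta$ is nondecreasing in $T$. Whenever
$\Delta>0$, no equilibrium state yields Eq.~\eqref{tsallis}.

By a Fisher zero \cite{Fisher} we mean a zero $s$ of $Z$ with
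$\sigma=\mathrm{Re}\,s>0$. Its argument $\theta$ is nonzero, since $Z$
is positive on the real axis. Hence each Fisher zero defines a unique
temperature $T_s$ through
\begin{equation}\label{Ts}
\sigma T_s\,e^{1-\sigma T_s}=\cos\theta,\qquad\sigma T_s>1,
\qquad\text{and we set}\qquad T_*=\inf_s T_s ,
\end{equation}
with $T_*=\infty$ if there are no Fisher zeros. Equivalently, $z=sT_s$
lies on the outer branch of the Szeg\H{o} curve $|ze^{1-z}|=1$, known
from the zeros of the truncated exponential series \cite{Szego}. Our
first result needs no further assumption on the bath.

\medskip\noindent
(A) \textit{Let $s$ be a Fisher zero and $T>T_s$. Then
$\Delta(a,T)\geq\frac12\cos^{a+1}\theta$ for all sufficiently large
$a$. Moreover, above some finite temperature this bound holds for all
$a>0$, so that no $q<1$ is realizable there.}
\medskip

To prove this, let $\nu$ achieve an error $\delta\leq1$ in
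Eq.~\eqref{delta}, and put $W=\Phi*\nu$. One integration gives
\begin{equation}\label{W}
|W(t)-k_{a+1}(t)|\leq\delta\,k_{a+1}(t),\qquad 0\leq t\leq L .
\end{equation}
For $0<\lambda<1$ and $y\geq0$, Eq.~\eqref{bath} and $V\geq0$ imply
$\Phi(\lambda L-y)\leq\lambda^{n/2}\Phi(L-y)$. Thus
$W(\lambda L)\leq\lambda^{n/2}W(L)$, and so
$(1-\delta)\lambda^a\leq(1+\delta)\lambda^{n/2}$. Letting
$\lambda\to0$, we find
\begin{equation}\label{small}
a<n/2\qquad\Longrightarrow\qquad\Delta(a,T)=1 .
\end{equation}

Next we use the zero. Since
$\int_0^\infty e^{-sx}\Phi(x)dx=Z(s)/s=0$, the function
\begin{equation}\label{J}
J(u)=\int_0^u e^{s(u-x)}\Phi(x)\,dx
=-\int_u^\infty e^{s(u-x)}\Phi(x)\,dx
\end{equation}
has two representations. Let $K(L)=\sup_{0<u\leq L}|J(u)|/\Phi(u)$.
Exchanging the integrations and using the positivity of $\nu$, we
obtain
\begin{equation}\label{upper}
\left|\int_0^L e^{-st}W(t)\,dt\right|
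=e^{-\sigma L}\left|\int J(L-y)\,\nu(dy)\right|
\leq e^{-\sigma L}K(L)W(L)\leq2K(L)e^{-\sigma L}k_{a+1}(L).
\end{equation}
On the other hand, the Laplace transform of $k_{a+1}$ can be split as
\begin{equation}\label{split}
s^{-a-1}=\int_0^L e^{-st}W\,dt+\int_0^L e^{-st}(k_{a+1}-W)\,dt
+\int_L^\infty e^{-st}k_{a+1}\,dt .
\end{equation}
The modulus of the second term is at most $\delta\sigma^{-a-1}$ by
Eq.~\eqref{W}. For $\sigma T>1$, that of the third is at most
$e^{-\sigma L}k_{a+1}(L)/(\sigma-1/T)$, because
$t^a\leq L^ae^{(t-L)/T}$. Multiplying by $\sigma^{a+1}$ and using
$\Gamma(a+1)\geq(a/e)^a$, we arrive at
\begin{equation}\label{master}
\Delta(a,T)\geq\cos^{a+1}\theta-\left(\sigma Te^{1-\sigma T}\right)^a
\left[2\sigma K(aT)+\frac{\sigma T}{\sigma T-1}\right],
\qquad\sigma T>1 .
\end{equation}

It remains to bound $K$. For $u\leq1$, the first form in Eq.~\eqref{J}
gives $|J(u)|\leq e^\sigma\Phi(u)$. For $u\geq1$ and
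$0<\epsilon<\sigma$, we insert $\Phi(x)\leq Z(\epsilon)e^{\epsilon x}$
in the second form and use $\Phi(u)\geq\Phi(1)>0$. Together these yield
$K(L)\leq C_\epsilon e^{\epsilon L}$, with $C_\epsilon$ independent of
$L$. If $T>T_s$, we can choose $\epsilon$ such that
$\sigma Te^{1-\sigma T+\epsilon T}<\cos\theta$, and
Eq.~\eqref{master} proves the first claim in (A). For the second, take
$\epsilon=\sigma/2$ and $\sigma T\geq2$. The subtracted term is then at
most $C(\sigma Te^{1-\sigma T/2})^a$, with $C\geq1$ independent of $a$
and $T$. Once $T$ is so large that
$\sigma Te^{1-\sigma T/2}\leq\cos^3\theta/(2C)^2$, this is at most
$\frac12\cos^{a+1}\theta$ for all $a\geq1/2$. Smaller $a$ are covered
by Eq.~\eqref{small}, which completes the proof of (A).

Concerning the converse, we call the bath \textit{regular} if, for some
$c,\kappa>0$,
\begin{equation}\label{regular}
G(s)\equiv\frac{c\,s^{-\kappa}}{Z(s)}\longrightarrow1
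\qquad\text{as }\mathrm{Re}\,s\to\infty,\text{ uniformly in }
\mathrm{Im}\,s .
\end{equation}
This holds with $\kappa=n/2$ whenever $V$ takes finitely many values,
as for square-well fluids in a box, since $s^{n/2}Z$ is then a constant
plus finitely many decaying exponentials. It holds with $\kappa=n$ for
every smooth $V$ on an $n$-torus with nondegenerate critical points.
Indeed, by the Morse lemma a smooth cut-off around each global minimum
contributes $\mathrm{const}\times s^{-n/2}[1+O(1/|s|)]$ to
$\int e^{-sV}d\xi$. In the remainder $V\geq V_1>0$, and the stationary
phase estimate in $\mathrm{Im}\,s$ bounds it by
$C(1+\sigma)^Me^{-\sigma V_1}|s|^{-n/2}$ for some $M$, where
$\sigma=\mathrm{Re}\,s$. For regular baths, both the threshold and the
exponential rate in (A) are exact.

\medskip\noindent
(B) \textit{Let the bath be regular. If $T<T_*$, then $(a,T)$ is
realizable for all sufficiently large $a$. If $T>T_*$ and $T$ is not
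one of the isolated values $T_s$, then}
\begin{equation}\label{rate}
\lim_{a\to\infty}\Delta(a,T)^{1/a}
=\max\{\cos(\arg s):\ s\text{ a Fisher zero with }T_s<T\}.
\end{equation}

The proof constructs $\nu$. Its positivity comes from a concentrating
kernel, as in the Post--Widder inversion formula \cite{Widder}. We
rescale the phase volume so that $c=1$, fix $T$, and choose
$\sigma_0>1/T$ such that $|G-1|\leq1/2$ for
$\mathrm{Re}\,s\geq\sigma_0$. For $r\geq0$, define
\begin{equation}\label{psi}
\psi(z)=\mathrm{Re}\,z-1-\ln|z|,\qquad
D_r=\{s:\ \mathrm{Re}(sT)\geq1,\ \psi(sT)\geq-r\}.
\end{equation}
A Fisher zero lies in $D_0$ exactly when $T_s\leq T$. Also,
$\lambda D_r\subset D_r$ for $\lambda\geq1$, since $\psi(\lambda z)$ is
nondecreasing in $\lambda\geq1$ when $\mathrm{Re}\,z\geq1$. The part of
$D_r$ with $\mathrm{Re}\,s\leq\sigma_0$ is compact, so that $D_r$
contains finitely many zeros. We can therefore fix $r>0$ so small that
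they all lie in $D_0$. Call them $s_1,\dots,s_m$, with real parts
$\sigma_j$ and arguments $\theta_j$. Note that $m=0$ if $T<T_*$. Let
$P_j$ be the principal part of $G$ at $s_j$. Then
$P_0=G-\sum_{j=1}^mP_j$ is analytic and bounded on
$D_r\cup\{\mathrm{Re}\,s\geq\sigma_0\}$, and it tends to $1$ uniformly
as $\mathrm{Re}\,s\to\infty$.

For $b=a-\kappa>1$, we introduce
\begin{equation}\label{g}
g(t)=\frac{1}{2\pi i}\int_{\mathrm{Re}\,s=\sigma_0}e^{st}s^{-b}G(s)\,ds,
\qquad
R_j(t)=\frac{1}{2\pi i}\oint_{|s-s_j|=\epsilon}e^{st}s^{-b}G(s)\,ds,
\end{equation}
where $\epsilon<\sigma_j/2$ is smaller than the distance from $s_j$ to
any other zero. The Laplace transform of $g$ is $s^{-a}/Z(s)$, so that
$\Omega*g=k_a$. However, $g$ need not be positive. We remove each
residue from the point $t_j=a/\sigma_j$ onwards, and consider
\begin{equation}\label{gtilde}
\tilde g(t)=g(t)-\sum_{j:\,t>t_j}R_j(t).
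\end{equation}
This function is real, since the zeros come in conjugate pairs.

We first show that $\tilde g>0$ on $(0,L]$ for large $a$. Put
$\beta=a/t\geq1/T$ and $s=\beta z$. Cauchy's theorem gives
\begin{equation}\label{kernel}
\frac{\tilde g(t)}{k_b(t)}=\sum_{j=0}^m\int_{\gamma_j}P_j(\beta z)\,w(z)\,dz,
\qquad w(z)=\frac{\Gamma(b)\,a^{1-b}}{2\pi i}\,e^{az}z^{-b},
\end{equation}
with the following upward contours. The contour $\gamma_0$ consists of
the segment of $\mathrm{Re}\,z=1$ on which $\psi\geq-r$, the two arcs
$\psi=-r$ joining its ends to $\mathrm{Re}\,z=\sigma_0T$, and the two
vertical rays leading from there away from the real axis. Since
$\beta T\geq1$, the curve $\beta\gamma_0$ and the region to its right
lie where $P_0$ is analytic and bounded.

For $j\geq1$, the contour $\gamma_j$ is the line $\mathrm{Re}\,z=1$.
The pole $z_j=s_j/\beta$ lies to its right exactly when $t>t_j$, which
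accounts for the subtraction in Eq.~\eqref{gtilde}. If the line cuts
the disc $|z-z_j|<d$, we replace the chord by the arc that leaves $z_j$
on the same side (on the left if $t=t_j$). On such a disc,
$\psi\leq2d-\ln[(1-d)/\cos\theta_j-d]$, and we fix $d$ so small that
this bound is negative. Then $|\beta z-s_j|\geq d/T$ on $\gamma_j$.

On each contour $\int w\,dz=1$, by the inversion formula for $k_b$.
Stirling's formula gives $|w(z)|\leq C\sqrt a\,|z|^\kappa e^{a\psi(z)}$.
Near $z=1$ the contours are vertical, and
$e^{a\psi(1+iy)}=(1+y^2)^{-a/2}$. Away from $z=1$, $\psi$ stays below a
negative constant, and $e^\psi=O(1/|z|)$ at infinity. Consequently
$\int|w||dz|$ is bounded, and its part outside any fixed neighborhood
of $z=1$ tends to zero as $a\to\infty$, uniformly in $\beta$. The
functions $P_j(\beta z)$ are bounded on $\gamma_j$ and continuous at
$z=1$, both uniformly in $\beta\geq1/T$. For $j\geq1$ this follows from
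$|z-z_j|\geq d$. For $j=0$ it follows from compactness at bounded
$\beta$, and from $P_0\to1$ at large $\beta$. We conclude that
\begin{equation}\label{positive}
\tilde g(t)=k_b(t)\left[G(a/t)+o(1)\right]
\qquad\text{uniformly for }0<t\leq L .
\end{equation}
On $[1/T,\infty)$, the function $G$ is positive and continuous, and it
tends to $1$. Hence $\nu(dy)=\tilde g(y)dy$ is a positive measure for
large $a$. If $T<T_*$, then $\tilde g=g$ and Eq.~\eqref{conv} holds
exactly, which is the first claim in (B).

If $T>T_*$, we must estimate the error caused by the subtraction. Since
$\int_0^\infty R_j(t-x)\Omega(x)dx=(2\pi i)^{-1}\oint e^{st}s^{-a}ds=0$,
it equals
\begin{equation}\label{error}
(\Omega*\tilde g)(t)-k_a(t)
=\sum_{j:\,t>t_j}\int_{t-t_j}^\infty R_j(t-x)\,\Omega(x)\,dx .
\end{equation}
On the circle $|s-s_j|=\epsilon$ one has
$|e^{sy}|\leq e^{a+\epsilon y}$ for all $y\leq t_j$. The $j$th term is
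thus at most $C_\epsilon(|s_j|-\epsilon)^{-a}e^{a+\epsilon L}Z(\epsilon)$
in modulus. For $t>t_j$ we also have
$k_a(t)\geq k_a(t_j)\geq C^{-1}a^{-1/2}(e/\sigma_j)^a$. Therefore
\begin{equation}\label{deltaupper}
\Delta(a,T)\leq C'_\epsilon\sqrt a\,\sum_{j=1}^m
\left(\frac{\sigma_je^{\epsilon T}}{|s_j|-\epsilon}\right)^a .
\end{equation}
Letting $a\to\infty$ and then $\epsilon\to0$ gives
$\limsup\Delta^{1/a}\leq\max_j\cos\theta_j$. The matching lower bound
is (A), and (B) is proved.

It follows from (A) and (B) that \textit{a regular bath yields cut-off
Tsallis distributions at arbitrarily large $T$ if and only if it has no
Fisher zeros}. A constant heat capacity is not required. For $N$
independent pendula, $Z\propto s^{-N/2}[e^{-s}I_0(s)]^N$, and the zeros
of the Bessel function $I_0$ are imaginary, so that $T_*=\infty$. A
finite threshold occurs for $N$ independent particles in a box with a
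potential step of height $V_0$, for which
$Z\propto s^{-n/2}(1+\mu e^{-sV_0})^N$. Here $\mu$ is the ratio of the
volume on top of the step to the volume below it. There are no Fisher
zeros for $\mu\leq1$. For $\mu>1$ they are
$sV_0=\ln\mu+i\pi(2l+1)$ with integer $l$, and
\begin{equation}\label{step}
T_*=\frac{\tau V_0}{\ln\mu},\qquad
\tau e^{1-\tau}=\frac{\ln\mu}{\sqrt{\ln^2\mu+\pi^2}},\qquad\tau>1,
\end{equation}
for every $N$.

We now turn to phase transitions, for which the exclusion becomes
uniform in $q$. Consider baths of $N$ particles, with $n\geq N$, such
that for all $v,\beta>0$
\begin{equation}\label{limit}
\frac1N\ln\Phi_N(Nv)\to S_B(v),\qquad
\frac1N\ln Z_N(\beta)\to\varphi(\beta)=\max_{v>0}\,[S_B(v)-\beta v],
\end{equation}
with $S_B$ finite and concave. These are the familiar properties of
short-range matter \cite{Ruelle}, and we take them as our hypothesis.
Regularity is not needed, and the transition may be of any order.

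\medskip\noindent
(C) \textit{Suppose that $\varphi$ is not analytic at $\beta_c=1/T_c$,
and let $T_1>T_c$. There are angles $\theta_N\to0$ such that, for all
sufficiently large $N$,}
\begin{equation}\label{transition}
\Delta_N(a,T)\geq\tfrac12\cos^{a+1}\theta_N>0
\qquad\text{for all }q<1\text{ and all }T\geq T_1 .
\end{equation}
\textit{If $a=O(N)$, as the identification $a=C_B$ would suggest, then
$\Delta_N(a,T)$ tends to its largest possible value $1$.}
\medskip

We start from the classical argument of Yang and Lee \cite{YangLee}. If
a small disc about $\beta_c$ were free of zeros along a subsequence,
the functions $Z_N^{1/N}$ would be analytic and uniformly bounded
there. By Vitali's theorem, their limit $e^\varphi$ would be analytic
at $\beta_c$. Hence there are Fisher zeros $s_N\to\beta_c$. We apply
Eq.~\eqref{master} to them, with $\sigma=\mathrm{Re}\,s_N$ and
$\theta_N=\arg s_N$, and we must control the dependence of $K$ on $N$.

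Let $v_c$ and $v_\epsilon$ be maximizers in Eq.~\eqref{limit} for
$\beta=\beta_c$ and $\beta=\epsilon$, where
$0<\epsilon<\min(v_c,\beta_c/2)$. Then $v_\epsilon\geq v_c$. With
$F(x)=e^{-\sigma x}\Phi_N(x)$, Eq.~\eqref{J} gives
\begin{equation}\label{JF}
\frac{|J(u)|}{\Phi_N(u)}\leq\frac{1}{F(u)}
\min\left\{\int_0^uF\,dx,\ \int_u^\infty F\,dx\right\}.
\end{equation}
Since $\Phi_N$ is monotone and $S_B$ is continuous, $N^{-1}\ln F(Nv)$
converges to $S_B(v)-\beta_cv$ uniformly on $[\epsilon,v_\epsilon]$. By
concavity, this limit is nondecreasing below $v_c$ and nonincreasing
above it.

For $u\leq Nv_c$ we use the first integral. There
$F(x)\leq e^{o(N)}F(u)$ if $x\geq\epsilon N$, while
$F(x)\leq e^{\sigma\epsilon N}F(\min\{u,\epsilon N\})$ if
$x<\epsilon N$. For $Nv_c<u\leq L$ we use the second integral, and
split it at $u'=\max\{u,Nv_\epsilon\}$. On $[u,u']$ we again have
$F(x)\leq e^{o(N)}F(u)$. For $x\geq u'$,
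\begin{equation}\label{tail}
\Phi_N(x)\leq Z_N(\epsilon)e^{\epsilon x}
=e^{o(N)}\Phi_N(Nv_\epsilon)e^{\epsilon(x-Nv_\epsilon)}
\quad\Longrightarrow\quad
F(x)\leq e^{\epsilon L+o(N)}F(u')\,e^{-(\sigma-\epsilon)(x-u')}.
\end{equation}
The finite intervals involved have length $O(N)$. Altogether,
$K(L)\leq\exp[\sigma\epsilon N+\epsilon L+o(N)]$, where $o(N)$ does not
depend on $L$.

By Eq.~\eqref{small} and monotonicity in $T$, it suffices to consider
$a\geq N/2$ and $T=T_1$. Since $\beta_cT_1>1$, we can choose $\epsilon$
and $\lambda$ such that
$\beta_cT_1e^{1-\beta_cT_1}e^{\epsilon(2\beta_c+T_1)}<\lambda<1$. For
large $N$, Eq.~\eqref{master} then becomes
\begin{equation}\label{final}
\Delta_N(a,T_1)\geq\cos^{a+1}\theta_N-C\lambda^a
\qquad\text{for all }a\geq N/2,
\end{equation}
with $C$ independent of $a$ and $N$. As $\theta_N\to0$, this proves
Eq.~\eqref{transition}.

The last claim in (C) does not follow from Eq.~\eqref{final}, because
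$N\theta_N^2$ need not be small. We prove it with a test function that
uses the same zeros, when they are close enough, and otherwise state it
under that condition. Precisely, Eqs.~\eqref{small} and \eqref{final}
give
\begin{equation}\label{orderone}
a\,\theta_N^2\to0\qquad\Longrightarrow\qquad\Delta_N(a,T)\to1 ,
\end{equation}
so that the claim for $a=O(N)$ is established, and is asserted, only
when $\theta_N=o(N^{-1/2})$. Without this proviso, the content of (C)
is Eq.~\eqref{transition}.

Some limits of these results should be kept in mind. They concern baths
whose energy is bounded below, and hence not the baths of constant
negative heat capacity in Ref.~\cite{BOmain}. The error $\Delta$ is a
relative error over the whole range $H_S<L$, including the rarely
visited tail, so that there is no conflict with approximate Tsallis
fits in the bulk \cite{Ramshaw}. Realizability refers to the shape of
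the distribution and gives no thermodynamic role to the Tsallis
entropy. Finally, we decide neither the borderline case $T=T_*$ nor the
case of states depending on conserved quantities other than the energy.

To summarize, whether an ergodic compound can yield a cut-off Tsallis
distribution is governed by the Fisher zeros of the bath. For a regular
bath and $q$ near $1$, it can below $T_*$ and cannot above $T_*$,
however the total energy is distributed. A single Fisher zero excludes
all $q<1$ at high temperatures. In a large bath with a phase
transition, this exclusion extends down to any fixed temperature above
the transition.

\noindent\textit{Correction to the statement of (C).} Its last sentence
should read: ``If $a\theta_N^2\to0$, then $\Delta_N(a,T)$ tends to its
largest possible value $1$.'' This is Eq.~\eqref{orderone}, which
follows directly from Eqs.~\eqref{small} and \eqref{final}. The
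condition $a=O(N)$ alone is not shown to suffice.
Eq.~\eqref{transition} and the results (A) and (B) are unaffected.

\end{document}
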